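\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks]{hyperref}

\def\R{\mathbb R}
\def\P{\mathbb P}
\def\E{\mathbb E}
\def\X{\mathbb X}
\def\Lc{\mathcal L}
\def\Fc{\mathcal F}
\def\Kc{\mathcal K}
\def\xb{\mathbf x}
\def\ub{\mathbf u}
\def\vb{\mathbf v}
\def\eps{\varepsilon}
\def\dH{{\rm d}_{\mathbb H}}
\def\OP{O_{\P}}
\DeclareMathOperator{\Leb}{Leb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\newtheorem{assumption}[thm]{Assumption}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Optimal rates for spiking and collapsing]{Optimal rates for spiking and collapsing in large noise limits of SDEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

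\begin{abstract}
Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini proved that a diffusion on an interval, whose noise has large intensity $\gamma$ and vanishes at both ends, converges to a Markov chain decorated with spikes.

Under the same hypotheses, we determine the optimal order of the error, over all couplings, in both parts of their theorem. When the noise has simple zeros, as for a continuously measured qubit, we also find the exact constant in the rate $\log\gamma/\gamma$ for graphs. This rests on an exact coupling of the maxima of the diffusion with a Poisson process at finite $\gamma$.
\end{abstract}

\maketitle
\hrule
\tableofcontents
\hrule

\section{Introduction and motivations}

This paper is about the behavior, as $\gamma\to\infty$, of the It\^o equation
\begin{equation}\label{eq:sde}
dX^\gamma_t=b(X^\gamma_t)\,dt+\sqrt\gamma\,\sigma(X^\gamma_t)\,dW_t,\qquad X^\gamma_0=x_0\in(0,1),
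\end{equation}
where $W$ is a Brownian motion. The hypotheses are those of \cite{BCCNP}.

\begin{assumption}\label{ass}
The functions $b$ and $\sigma$ are Lipschitz on $[0,1]$, with $\sigma>0$ on $(0,1)$ and $\sigma(0)=\sigma(1)=0$. The numbers $b_0:=b(0)$ and $b_1:=-b(1)$ are positive.
\end{assumption}

{\bf Guiding example:} The equation
\begin{equation}\label{eq:qubit}
dX^\gamma_t=\big(b_0(1-X^\gamma_t)-b_1X^\gamma_t\big)dt+\sqrt\gamma\,X^\gamma_t(1-X^\gamma_t)\,dW_t
\end{equation}
describes a qubit in a thermal bath whose energy is monitored with strength $\gamma$. It is also the two-state Wonham filter. Bauer, Bernard and Tilloy \cite{TBB,BBT} observed that for large $\gamma$ the solution jumps between $0$ and $1$, and that thin spikes grow out of both states.

\medskip
{\bf The problem:} After the work of Bauer and Bernard \cite{BB} and of Kolb and Liesenfeld \cite{KL} on the half-line, the limit was identified by Bernardin, Chetrite, Chhaibi, Najnudel and Pellegrini \cite[Theorem 2.1]{BCCNP}. For a suitable coupling, $X^\gamma$ converges after smoothing to a Markov chain $\xb$, and its graph converges in Hausdorff distance to that of a set-valued process $\X$.

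The convergence to a chain has since been extended to higher dimension \cite{Ben,F,FR}. Quantitative results concern other quantities than the graph. For instance, the long-run error probability of the Wonham filter is of order $\log\gamma/\gamma$ \cite{KZ}. Smoothing this filter with a lag $C\log\gamma/\gamma$ keeps the spikes if $C<2$ and removes them if $C>8$ \cite{BCNP}. We know of no rate for the convergence to the spike process, even for Eq.~\eqref{eq:qubit}.

\begin{question}
How close can $X^\gamma$ be brought to $(\xb,\X)$ by the best coupling? The limit does not depend on $\sigma$; how does the error depend on it?
\end{question}

{\bf The results:} In the first half of the paper we assume only Assumption \ref{ass}. Theorem \ref{thm:main} gives two explicit scales, one for the jumps and one for the graph. A single coupling achieves both, and no coupling improves either. If $\sigma$ vanishes to order $\alpha$ at both ends, they are as follows.
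\[
\begin{array}{c|c|c}
 & \int_0^H|X^\gamma_t-\xb_t|\,dt & \text{Hausdorff distance}\\ \hline
\alpha=1 & \log\gamma/\gamma & \log\gamma/\gamma\\
\alpha>1 & \gamma^{-1/(2\alpha-1)} & (\log\gamma/\gamma)^{1/(2\alpha-1)}
\end{array}
\]

In the second half we assume that $\sigma$ has simple zeros, and Theorem \ref{thm:sharp} gives the exact constant. For the maximum norm on the plane, the best achievable Hausdorff distance on $[0,H]$ is equivalent to
\[
\frac{\log\gamma}{\gamma}\ \max_{i}\ \frac{\max\big(4,\ \frac23|b(i)|\big)}{\sigma'(i)^2},
\]
where $i\in\{0,1\}$ ranges over the states visited by $\xb$. For Eq.~\eqref{eq:qubit} with $b_0,b_1\le6$, this is $4\log\gamma/\gamma$.

\section{Main setup and associated statements}

\subsection{The limiting processes}
We recall the objects of \cite{BCCNP} in a convenient form. Sample $(\xb_0,M)$ according to
\begin{equation}\label{eq:init}
\P(\xb_0=i,\ M\in dm)=|x_0-i|\,\mathbf 1_{\{|x_0-i|<m<1\}}\,\frac{dm}{m^2},\qquad i\in\{0,1\}.
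\end{equation}
Independently, let $\Pi^0,\Pi^1$ be independent Poisson processes on $(0,\infty)^2$ with intensities $b_i\,dt\,dm/m^2$. The c\`adl\`ag chain $\xb$ leaves state $i$ at the first point $(t,m)$ of $\Pi^i$ with $m\ge1$, hence at rate $b_i$.

A \emph{spike of height $m$ at $i$} is the segment $\{y\in[0,1]:|y-i|\le m\}$. The set $\X_0$ is the spike of height $M$ at $\xb_0$. For $t>0$, the set $\X_t$ is the spike of height $m$ at $\xb_{t-}$ if $(t,m)\in\Pi^{\xb_{t-}}$, and is $\{\xb_t\}$ if there is no such point. Fix $H>0$ and put
\[
\Gamma^\gamma=\{(t,X^\gamma_t):0\le t\le H\},\qquad \Gamma=\{(t,y):0\le t\le H,\ y\in\X_t\}.
\]
We write $\dH$ for the Hausdorff distance associated with the maximum norm on $\R^2$.

\subsection{Main result}
Let $\rho(y)=\min(y,1-y)$. For $0<r\le\frac12$, define
\[
I(r)=\int_r^{1-r}\frac{\rho(y)}{\sigma^2(y)}\,dy,\qquad
J(r)=\sup_{r\le x\le1/2}\big(I(x)-I(2x)\big)\log\frac1x,
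\]
with $I=0$ on $[\frac12,1]$. Both functions are continuous and non-increasing, and they vanish at $\frac12$. So there are unique numbers $\delta_\gamma\le\eps_\gamma$ in $(0,\frac12)$ such that
\begin{equation}\label{eq:scales}
\gamma\,\delta_\gamma=I(\delta_\gamma),\qquad \gamma\,\eps_\gamma=I(\eps_\gamma)+J(\eps_\gamma).
\end{equation}
They tend to $0$, and $\gamma\delta_\gamma\to\infty$ because $\sigma\le C\rho$. We write $Y_\gamma=\OP(a_\gamma)$ when $Y_\gamma/a_\gamma$ is tight as $\gamma\to\infty$.

\begin{thm}[Main Theorem]\label{thm:main}
Suppose that Assumption \ref{ass} holds.
\begin{itemize}
\item There are couplings of $X^\gamma$ with $(\xb,\X)$ such that
\begin{equation}\label{eq:upper}
\int_0^H|X^\gamma_t-\xb_t|\,dt=\OP(\delta_\gamma),\qquad \dH(\Gamma^\gamma,\Gamma)=\OP(\eps_\gamma).
\end{equation}
\item There is $c>0$ such that, for all large $\gamma$ and every coupling,
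\begin{equation}\label{eq:lower}
\P\Big(\int_0^H|X^\gamma_t-\xb_t|\,dt\ge c\,\delta_\gamma\Big)\ge c,\qquad
\P\big(\dH(\Gamma^\gamma,\Gamma)\ge c\,\eps_\gamma\big)\ge c.
\end{equation}
\end{itemize}
\end{thm}

\begin{rmk}[Explanations]
The term $I$ measures the duration of a typical crossing of the interval. The term $J$ measures the slowest among the roughly $1/x$ spikes of height $x$. Suppose that $\sigma\asymp\rho^\alpha$. If $\alpha=1$, then $I(r)\asymp J(r)\asymp\log(1/r)$. If $\alpha>1$, then $I(r)\asymp r^{2-2\alpha}$ and $J(r)\asymp r^{2-2\alpha}\log(1/r)$. This gives the table in the introduction.
\end{rmk}

\subsection{Further remarks}
Eq.~\eqref{eq:upper} implies both convergences of \cite[Theorem 2.1]{BCCNP} in law. As noted there, the almost sure formulation is a matter of Skorokhod representation. The only result of that paper which we use is the Brownian description of $(\xb,\X)$, recalled in Subsection \ref{ss:reflection}.

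Theorem \ref{thm:main} does not depend on the norm chosen on $\R^2$. We do not determine the exact constant for other norms, nor for degenerate zeros of $\sigma$.

\section{Proof of the Main Theorem \ref{thm:main}}

The coupling of \cite{BCCNP} goes through the scale function. We use instead the Skorokhod reflection of the martingale part of $X^\gamma$ itself. The comparison with a reflected path comes from \cite{BBT,BB}, and the proof of Lemma \ref{lem:path} refines the backtracking argument of \cite{BB}. The error is then controlled by the longest sojourn away from $\{0,1\}$, and long sojourns also give the lower bound.

\subsection{Additional notation}
We drop the index $\gamma$, take $\gamma$ large and put $T=H+1$. The constants $c,C>0$ do not depend on $\gamma$. Fix $0<r_0<\min(\rho(x_0),\frac1{16})$ such that $b\ge b_0/2$ on $[0,r_0]$ and $b\le-b_1/2$ on $[1-r_0,1]$. Set
\[
a=\frac{\gamma\sigma^2}2,\qquad B(x)=\int_{1/2}^x\frac ba,\qquad s'=e^{-B},\qquad \mu(dx)=\frac{e^{B(x)}}{a(x)}\,dx .
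\]
The generator is $\Lc=a\partial^2+b\partial=\frac d{d\mu}\frac d{ds}$. Since $\sigma\le C\rho$, the function $e^B$ vanishes at both ends and $s$ maps $(0,1)$ onto $\R$. Thus $X$ stays in $(0,1)$ and is recurrent. Statements made near $0$ have mirror images near $1$, which we use freely. For standard facts on diffusions and local times, see \cite[Chapters VI and VII]{RY}.

\begin{lemma}\label{lem:basic}
We have $c\le s'\le C$ on $[\delta,1-\delta]$. Uniformly in the starting point, the mean exit time from $(\delta,1-\delta)$ is at most $C\delta$, and
\begin{equation}\label{eq:occ}
\E\int_0^T\rho(X_t)\,dt\le C\delta,\qquad \E\Leb\{t\le T:\rho(X_t)\ge r\}\le C_r/\gamma\quad(r>0\text{ fixed}).
\end{equation}
\end{lemma}

\begin{proof}
On $[\delta,1-\delta]$ we have $|B|\le2\|b\|_\infty I(\delta)/(\gamma\delta)=2\|b\|_\infty$. The Green measure of $(\delta,1-\delta)$ is therefore at most $C\rho(y)\,dy/a(y)$, whose mass is at most $CI(\delta)/\gamma=C\delta$. Let $L^y$ be the semimartingale local time of $X$. Tanaka's formula gives $\E L^y_T\le C$, and the occupation density is $L^y_T/(2a(y))$. This gives Eq.~\eqref{eq:occ}, since the region $\{\rho\le\delta\}$ contributes at most $T\delta$ to the first integral.
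\end{proof}

\subsection{Coupling by reflection}\label{ss:reflection}
Let $N_t=\sqrt\gamma\int_0^t\sigma(X)\,dW$, and let
\[
R=x_0+N+\ell^0-\ell^1
\]
be the Skorokhod reflection of $x_0+N$ in $[0,1]$. Here $\ell^i$ is continuous and non-decreasing, and grows only when $R=i$. Put
\[
\theta=\ell^0/b_0+\ell^1/b_1,\qquad D=X-R .
\]

Let $\beta$ be a Brownian motion started at $x_0$, and $\bar\beta=(\beta\vee0)\wedge1$. By \cite[Subsections 3.4 and 3.5]{BCCNP}, the graph of $\X$ can be realized as the range of the curve
\[
\Big(\frac{L^0(\beta)}{2b_0}+\frac{L^1(\beta)}{2b_1},\ \bar\beta\Big),
\]
with $\xb_t$ the last value of the second coordinate while the first one equals $t$. By Tanaka's formula, $\bar\beta$ is the reflection of $x_0+\int\mathbf 1_{(0,1)}(\beta)\,d\beta$, with regulators $\frac12L^0(\beta)$ and $\frac12L^1(\beta)$. This stochastic integral and $N$ are both Brownian motions run with continuous unbounded clocks, and reflection commutes with time changes. We may therefore construct $(\xb,\X)$ from the curve $(\theta,R)$. This is our coupling. In particular $\Gamma=\{(\theta_t,R_t):\theta_t\le H\}$.

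Fix a $C^2$ function $g$ equal to $1/b_0$ on $[0,r_0]$ and to $-1/b_1$ on $[1-r_0,1]$.

\begin{lemma}\label{lem:path}
There is $\Xi=\OP(\delta)$ such that, for all $t\le T$,
\begin{equation}\label{eq:D}
D_t\le\Xi\ \text{ if }X_t\ge r_0,\qquad D_t\ge-\Xi\ \text{ if }X_t\le1-r_0 .
\end{equation}
On $\{\Xi<r_0\}$, the equality $R_t=i\in\{0,1\}$ with $t\le T$ implies $|X_t-i|<r_0$. Moreover,
\begin{equation}\label{eq:clock}
\sup_{t\le T}|\theta_t-t+g(X_t)D_t|=\OP(\delta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of times $t\le T$ starting from which $\rho(X)$ enters $[r_0,\frac12]$ before $[0,\delta]$. By Lemma \ref{lem:basic} we have $\P(t\in\Sigma\mid X_t)\le C\rho(X_t)$, and hence $\E\Leb\Sigma\le C\delta$. Put $\Xi=\delta+\|b\|_\infty\Leb\Sigma$.

Suppose that $X_t\ge r_0$ and $D_t>\delta$. Let $t'$ be the last time before $t$ at which $D=\delta$. On $(t',t]$ we have $X>\delta$ and $R<1$, so $D_t\le\delta+\int_{t'}^tb(X)$. A time in $(t',t]$ at which $b(X)>0$ has $X<1-r_0$, and so belongs to $\Sigma$. This proves the first half of Eq.~\eqref{eq:D}, and the other half is symmetric. The assertion about $R_t=i$ follows at once.

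On $\{\Xi<r_0\}$ we thus have $d\theta=g(X)(d\ell^0-d\ell^1)=g(X)(b(X)\,dt-dD)$. As $D$ has finite variation,
\[
\theta_t-t+g(X_t)D_t=\int_0^t(gb-1)(X_{t'})\,dt'+\int_0^tD\,d\big(g(X)\big).
\]
The first integral is $\OP(\delta)$, because $|gb-1|\le C\rho$. For the second, note that $|D|\le\Xi$ wherever $g'(X)$ or $g''(X)$ is non-zero, and that $\E\langle N\rangle_T\le(1+\|b\|_\infty T)^2$. Its finite variation part is therefore at most $C\Xi(1+\langle N\rangle_T)$, and its martingale part has bracket at most $C\Xi^2\langle N\rangle_T$. Both parts are $\OP(\delta)$, uniformly on $[0,T]$.
\end{proof}

\subsection{The longest sojourn}

\begin{lemma}\label{lem:sojourn}
The longest subinterval of $[0,T]$ on which $\rho(X)>2\eps$ has length $\OP(\eps)$.
\end{lemma}

\begin{proof}
The first hitting time of $\eps$ by $\rho(X)$ is $\OP(\delta)$. Afterwards, call \emph{cycle} a piece of path which starts when $\rho(X)$ climbs to $2\eps$ and ends when it is back at $\eps$. By the upcrossing inequality, the mean number of cycles starting before $T$ is at most $C/\eps$. It is enough to show that, for large $K$, a cycle started at $2\eps$ lasts longer than $2K\eps$ with probability at most $C\eps/K$.

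Let $2\eps<r\le r_0$. On $[\eps,r]$ use the coordinate $y=s(x)-s(\eps)\in[0,Y]$, and keep the name $\mu$ for the speed measure. Cutting $(x,r)$ into dyadic pieces and using Eq.~\eqref{eq:scales}, we get
\[
y\,\mu\big((y,Y)\big)\le\frac C\gamma\sum_{k\ge0:\,2^kx<r}2^{-k}\big(I(2^kx)-I(2^{k+1}x)\big)\le\frac{C\eps}{\log(1/r)},
\qquad\int_0^Yy\,d\mu\le C\eps .
\]
Take $q=c_1\log(1/r)/\eps$, with $c_1$ so small that $qy\,\mu((y,Y))\le\frac14$.

We now use Hille's Riccati argument \cite{H}. Let $f$ solve $\Lc f=-qf$, with $f>0$ and $df/dy=0$ at $Y$. Its logarithmic derivative $w\ge0$ satisfies
\[
w(y)=q\,\mu\big((y,Y)\big)+\int_y^Yw^2 .
\]
If $w(z)\le1/(2z)$ on $[y,Y]$, this gives $w(y)<1/(2y)$. By continuity, $w$ exists and obeys this bound on all of $(0,Y]$. Integrating over $(y_0,Y)$ gives $\int_{y_0}^Yw\le q\int y\,d\mu+\frac12\int_{y_0}^Yw$, so $\int_0^Yw\le C\log(1/r)$. After normalization, $1\le f\le r^{-C}$. The second solution $f_2=f\int_0^yf^{-2}$ then satisfies $r^Cy\le f_2\le r^{-C}y$.

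Let $\tau_{r'}$ be the exit time from $(\eps,r')$. Optional stopping of $e^{qt}f(X_t)$ and $e^{qt}f_2(X_t)$ gives
\[
\sup_x\E_xe^{q\tau_r}\le r^{-C},\qquad
\E_{2\eps}\big[e^{q\tau_{r'}};X_{\tau_{r'}}=r'\big]\le C\eps\,r^{-C}\quad\text{for }\max(2\eps,r/2)\le r'\le r .
\]
By the strong Markov property, a cycle has its maximum in $[r/2,r)$ and lasts longer than $K\eps$ with probability at most $C\eps\,r^{c_1K-C}$. For large $K$, the sum over $r=2^{-j}r_0>2\eps$, $j\ge0$, is at most $C\eps/K$.

It remains to treat a cycle which reaches $r_0$, an event of probability at most $C\eps$. It does so later than $K\eps$ with probability at most $C\eps\,r_0^{c_1K-C}$. Its remaining duration has conditional mean at most $C\delta\le C\eps$, and Markov's inequality concludes.
\end{proof}

\subsection{Proof of Eq.~\texorpdfstring{\eqref{eq:upper}}{(2.3)}}
We work on $\{\Xi<r_0\}$. If $X_t\le2\eps$, then $D_t\le2\eps$. If $2\eps<X_t<r_0$, let $t'$ be the last time before $t$ at which $X\in\{2\eps,r_0\}$. Since $\ell^1$ is constant on $[t',t]$, we have $D_t\le\max(2\eps,\Xi)+\|b\|_\infty(t-t')$. Lemmas \ref{lem:path} and \ref{lem:sojourn} now give
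\begin{equation}\label{eq:param}
\sup_{t\le T}\max\big(|X_t-R_t|,\ |t-\theta_t|\big)=\OP(\eps).
\end{equation}

This matches the points of $\Gamma^\gamma$ and $\Gamma$, except near the horizon. Suppose that the supremum in Eq.~\eqref{eq:param} is at most $K\eps$. Outside an event of probability $C/K+o(1)$, the process $\X$ has no jump and no spike higher than $K^2\eps$ during $[H-K\eps,H+K\eps]$. Then every unmatched point is within $O(K^2\eps)$ of $(H,\xb_H)\in\Gamma$, and so is $(H,X_H)\in\Gamma^\gamma$. Hence $\dH(\Gamma^\gamma,\Gamma)=\OP(\eps)$.

For the integral, by Eq.~\eqref{eq:occ} it suffices to bound the measure of the set of $t\le H$ with $|X_t-\xb_t|>\frac12$. We may assume $\theta_T>H$. For such a $t$, choose $t'\le T$ with $\theta_{t'}=t$ and $R_{t'}=\xb_t$. Then $|X_{t'}-\xb_t|<r_0$, so $X_{t''}=\frac12$ for some $t''$ between $t$ and $t'$. Lemma \ref{lem:path} gives $|\theta_{t''}-t''|=\OP(\delta)$, uniformly in $t$, and $\rho(R_{t''})\ge\frac14$.

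Since $\theta$ is monotone, $t$ lies between $t''$ and $\theta_{t''}$. So $t$ is within $\OP(\delta)$ of a time at which $\X$ has length at least $\frac14$. The number of such times in $[0,T]$ is finite, with a law independent of $\gamma$. This proves Eq.~\eqref{eq:upper}.

\subsection{Proof of Eq.~\texorpdfstring{\eqref{eq:lower}}{(2.4)}}

\subsubsection{The jump process}
We have $|X_t-\xb_t|\ge\rho(X_t)$. By Eq.~\eqref{eq:occ} and the Markov property, $\int_0^H\rho(X)$ has second moment at most $C\delta^2$. By the Paley--Zygmund inequality, it suffices to show that its mean is at least $c\delta$.

By Eq.~\eqref{eq:upper}, $X$ spends a mean time at least $2c_2>0$ on each side of $\frac12$ before $H$. If it spends a mean time at least $c_2$ in $\{\rho>\delta\}$, we are done. Otherwise, for $\delta\le y\le r_0$, Tanaka's formula gives
\[
\tfrac12\,\E L^y_H\ge\E\int_0^Hb(X_t)\mathbf 1_{\{X_t\le y\}}\,dt\ge\tfrac12b_0c_2 ,
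\]
and likewise near $1$. The mean is then at least $c\,(I(\delta)-I(r_0))/\gamma\sim c\delta$.

\subsubsection{The spike process}
If $\rho(X)>r$ on a subinterval of $[0,H]$ of length $2t$ and midpoint $t^*$, then
\begin{equation}\label{eq:obstruction}
\Gamma^\gamma\text{ does not meet }(t^*,\xb_{t^*})+[-t,t]\times[-r,r],
\end{equation}
although $(t^*,\xb_{t^*})\in\Gamma$. So we only have to exhibit long sojourns.

\begin{lemma}\label{lem:trap}
Let $\delta\le x<x'$ and $t>0$ depend on $\gamma$, with $x'\to0$. Let
\[
\Lambda=\inf_{f\in H^1_0(x,x')}\frac{\int f'^2e^B\,dy}{\int f^2\,d\mu}
\]
and suppose that $e^{-\Lambda t}/x'\to\infty$. Then there is $z\in(x,x')$ with the following property. With probability tending to $1$, the diffusion started at $z$ completes, within a time $o(1)$, a sojourn of length $t$ in $(x,x')$.
\end{lemma}

\begin{proof}
The number $\Lambda$ is the principal Dirichlet eigenvalue of $-\Lc$ on $(x,x')$. Let $z$ maximize the positive eigenfunction. By optional stopping, the diffusion started at $z$ stays in $(x,x')$ up to time $t$ with probability at least $e^{-\Lambda t}$.

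A \emph{round} consists in leaving $(x,x')$ and coming back to $z$. By Lemma \ref{lem:basic}, a round hits $\frac12$ with probability at most $Cx'$. Its duration, stopped upon hitting $\frac12$, has mean at most $Cx'$. Indeed, the return from $x$ takes a mean time at most $2x'/b_0$, and Lemma \ref{lem:basic} covers the other parts. It remains to run $n$ independent rounds, where $ne^{-\Lambda t}\to\infty$ and $nx'\to0$.
\end{proof}

By Lemma \ref{lem:basic}, any given point $z$ with $\delta\le\rho(z)\le r_0$ is visited before $H/2$ with probability at least $c$.

We first prove the bound with $\delta$ in place of $\eps$. Let $\nu(dy)=y\,dy/(\gamma\sigma^2(y))$ on $[\delta,r_0]$. Exchanging the two ends if necessary, its mass satisfies $|\nu|\ge\delta/3$. Start from $r_0$, and let $\tau$ be the hitting time of $\delta/2$. For $y\in[\delta,r_0]$, the occupation density at $y$ up to $\tau$, with respect to $\mu$, is exponential with mean $s(y)-s(\delta/2)$. This mean is at least $ys'(y)/2$, since $s'$ decreases on $(0,r_0]$. Hence $\tau\ge\int\mathcal E_y\,\nu(dy)$, where each $\mathcal E_y$ is a standard exponential variable, and
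\[
\P(\tau\le|\nu|/8)\le\P\big(\nu\{y:\mathcal E_y\le\tfrac14\}\ge|\nu|/2\big)\le\tfrac12 .
\]
The probability of hitting $\frac12$ before time $\delta$ is at most $2(r_0+\|b\|_\infty\delta)\le\frac14$. So $X$ stays in $(\delta/2,\frac12)$ for a time $\delta/24$ with probability at least $\frac14$. In view of Eq.~\eqref{eq:obstruction}, this settles the case $\eps\le2\delta$.

If $\eps>2\delta$, then $I(\eps)\le\gamma\delta\le\gamma\eps/2$, so $J(\eps)\ge\gamma\eps/2$. Up to exchanging the ends, there is $x\ge\eps$ such that
\[
\int_x^{2x}\frac{y\,dy}{\gamma\sigma^2(y)}\ge\frac{\eps}{4\log(1/x)},
\]
and $x\to0$ because $\gamma\eps\to\infty$. On $(x/2,4x)$, the trapezoidal function equal to $1$ on $[x,2x]$ gives $\Lambda\le C\log(1/x)/\eps$. For $t=c\eps$ with $c$ small, we get $e^{-\Lambda t}\ge\sqrt x$. Lemma \ref{lem:trap} and Eq.~\eqref{eq:obstruction} finish the proof. \qed

\section{The setup of simple zeros}

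{\bf Description of the model:} From now on we assume in addition that
\begin{equation}\label{eq:simple}
\kappa_i:=\lim_{x\to i}\frac{\sigma(x)}{|x-i|}\quad\text{exists and is positive, for }i=0,1 .
\end{equation}
This covers Eq.~\eqref{eq:qubit}, where $\kappa_0=\kappa_1=1$. Both $\delta$ and $\eps$ are now of order
\[
\omega:=\frac{\log\gamma}\gamma .
\]

{\bf Results:} We can measure the errors in time and in space separately. Say that two subsets of $\R^2$ are \emph{$(u,v)$-close} if each is contained in the other enlarged by $[-u,u]\times[-v,v]$. Put
\[
u_i=\frac4{\kappa_i^2},\qquad v_i=\frac{2b_i}{3\kappa_i^2},\qquad
\ub=\max_{i\in\xb([0,H])}u_i,\qquad\vb=\max_{i\in\xb([0,H])}v_i .
\]

\begin{thm}[Exact constants]\label{thm:sharp}
Suppose that Assumption \ref{ass} and Eq.~\eqref{eq:simple} hold.
\begin{itemize}
\item There are couplings such that, for every $\vartheta>0$, the sets $\Gamma^\gamma$ and $\Gamma$ are $((\ub+\vartheta)\omega,(\vb+\vartheta)\omega)$-close with probability tending to $1$.
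\item For any couplings and any $\vartheta,K>0$, the probability that they are $((\ub-\vartheta)\omega,K\omega)$-close or $(K\omega,(\vb-\vartheta)\omega)$-close tends to $0$.
\end{itemize}
In particular, for the couplings of the first item,
\[
\frac\gamma{\log\gamma}\,\dH(\Gamma^\gamma,\Gamma)-\max(\ub,\vb)\longrightarrow0\quad\text{in probability},
\]
and no coupling does better.
\end{thm}

The two constants have different origins. The slowest spikes of $X$ at $i$ last $2u_i\omega$. The spikes of height $m$ are too tall by about $2b_i\log(\gamma m)/(\gamma\kappa_i^2)$, and this bias can be detected up to $m\approx\gamma^{-2/3}$ but not beyond.

Subsection \ref{ss:eigen} computes the bias. Subsection \ref{ss:exact} couples $X$ with an auxiliary spike process, with no error at all on the heights. The two items are proved in Subsections \ref{ss:match} and \ref{ss:lower}, using an estimate postponed to Subsection \ref{ss:estimate}.

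Throughout, $\bar m<1$ is a fixed number close to $1$, on which constants may depend, and
\[
\eta=\frac{\sqrt{\log\gamma}}\gamma,\qquad m_\gamma=\gamma^{-2/3}\log\gamma .
\]

\subsection{Asymptotics for the principal eigenvalues}\label{ss:eigen}
Let $Gf(x)=\int_0^xs'(y)\int_0^yf\,d\mu\,dy$. Since $b\,d\mu=d(e^B)$, we have $Gb(x)=x$. In particular $G1$ is finite, and $G^n1\le(G1)^n/n!$ by induction. The series
\[
\Phi(x,\lambda)=\sum_{n\ge0}(-\lambda)^nG^n1(x)
\]
solves $\Phi=1-\lambda G\Phi$, and so $\Lc\Phi=-\lambda\Phi$. For $\lambda>0$ it decreases in $x$ until a first zero $m(\lambda)$, which is simple. This zero lies in $(0,1)$ because $s(1-)=\infty$.

The function $\Psi=-\partial_\lambda\Phi$ satisfies $\Psi=G(\Phi-\lambda\Psi)$, and hence $\Phi\frac{d\Psi}{ds}-\Psi\frac{d\Phi}{ds}=\int_0^x\Phi^2d\mu$. Therefore
\begin{equation}\label{eq:Psi}
0<\Psi\le G1,\qquad 0\le1-\Phi\le\lambda G1\qquad\text{on }(0,m(\lambda)] .
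\end{equation}
It follows that $m(\cdot)$ is $C^1$ with negative derivative, and that $m(0+)=1$. Let $\lambda(m)$ be its inverse, and define
\[
\varphi_m(x)=\Phi(x,\lambda(m))\,\mathbf 1_{\{x<m\}},\qquad h(m)=\frac{b_0}{\lambda(m)} .
\]
The function $\varphi_m(x)$ is continuous and non-decreasing in $m$. An integration by parts, and the Wronskian identity at $x=m$, give respectively
\begin{equation}\label{eq:ident}
\int b\,\varphi_m\,d\mu=\lambda(m)\int(m-x)\varphi_m\,d\mu,\qquad
h'(m)=b_0\,s'(m)\frac{(\int\varphi_m\,d\mu)^2}{\int\varphi_m^2\,d\mu}.
\end{equation}
Let $e(m)$ and $\bar e(m)$ be the barycenters of $\varphi_m\mu$ and of $\mu|_{(0,m)}$. Then $e\le\bar e<m$ and $\bar e$ is increasing. The first identity yields $\lambda(m)(m-\bar e(m))\le\|b\|_\infty$. Hence $m(\infty)=0$, and $\lambda$ is a decreasing bijection from $(0,1)$ onto $(0,\infty)$.

\begin{lemma}\label{lem:eigen}
As $\gamma\to\infty$:
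\begin{enumerate}
\item[(a)] $G1(x)=(1+O(\omega))\,x/b_0$, uniformly on $(0,\bar m]$.
\item[(b)] Uniformly on $[\gamma^{-2/3},\bar m]$, we have $h(m)=m+O(\omega)$, and both $h'(m)$ and $b_0\int\varphi_md\mu$ are $1+O(\omega/m)$.
\item[(c)] $h(\eta)\sim\eta$, and $|m-h(m)|\le(v_0+o(1))\omega$ uniformly on $[\eta,m_\gamma]$. At $m=\gamma^{-2/3}$, we have $m-h(m)\sim v_0\omega$.
\item[(d)] $\partial_m\varphi_m(x_0)\to x_0/m^2$ for each $m\in(x_0,\bar m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\sigma\asymp\rho$, we have $|B|\le C/(\gamma\rho)$. Using $b\,d\mu=d(e^B)$, we obtain
\begin{equation}\label{eq:mu}
\int_0^\eta x\,d\mu\le\frac{C\log(\gamma\eta)}\gamma=o(\eta),\qquad
\int_0^{\bar m}x\,d\mu\le C\omega,\qquad b_0\,\mu((0,m))=e^{B(m)}+O(\omega),
\end{equation}
the last one for $m\le\bar m$. Splitting the inner integral at $\delta$ gives $G(\mathrm{id})(x)\le\delta\,G1(x)+C\omega x$. Since $x=Gb=b_0G1+O(G(\mathrm{id}))$, this proves (a).

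For $\eta\le m\le\bar m$, Eq.~\eqref{eq:mu} gives $e(m)=O(\omega)$. The first identity in Eq.~\eqref{eq:ident} reads $h=(m-e)(1+O(e))$, so
\begin{equation}\label{eq:bias}
m-h(m)=e(m)\,(1+O(m)).
\end{equation}
For $m\ge\gamma^{-2/3}$, it follows from Eq.~\eqref{eq:Psi} and (a) that $1-\varphi_m(x)\le Cx/m$. Thus $\int\varphi_md\mu$ and $\int\varphi_m^2d\mu$ are both $1/b_0+O(\omega/m)$. With Eq.~\eqref{eq:ident}, this gives (b).

Next, $\bar e(\eta)=o(\eta)$ gives $h(\eta)\sim\eta$. Uniformly on $[\eta,m_\gamma]$,
\[
x\,\mu(dx)=(2+o(1))\frac{dx}{\gamma\kappa_0^2x}.
\]
As $\log(m_\gamma/\eta)\sim\frac13\log\gamma$, we get $\bar e(m_\gamma)\sim v_0\omega$, which bounds $e$ on $[\eta,m_\gamma]$. For $m=\gamma^{-2/3}$, the matching lower bound on $e(m)$ comes from $[\eta,m/\log\gamma]$, where $\varphi_m=1-o(1)$. Now (c) follows from Eq.~\eqref{eq:bias}.

Finally, fix $m$ and take $\lambda=\lambda(m)$. We have $\Psi=G1-G(1-\Phi+\lambda\Psi)$, with $0\le1-\Phi+\lambda\Psi\le Cx$ on $(0,m)$. So $\Psi(x_0,\lambda)\to x_0/b_0$. Since $-\lambda'(m)\to b_0/m^2$ by (b), this is (d).
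\end{proof}

We now write $\lambda_0,h_0,\varphi^0_m$ for these objects, and $\lambda_1,h_1,\varphi^1_m$ for their mirror images. Thus $\varphi^i_m(x)$ vanishes when $|x-i|\ge m$.

\begin{lemma}\label{lem:p}
There are $C^2$ functions $p_0,p_1\ge0$ on $(0,1)$ with sum $1$, and numbers $q_i\to b_i$, such that $p_i\to1$ and $dp_i/ds\to0$ at $i$, and
\[
\Lc p_0=-q_0p_0+q_1p_1 .
\]
For large $\gamma$, we have $\lambda_i(\bar m)-q_i\ge c$ and $\varphi^i_{\bar m}\le p_i$.
\end{lemma}

\begin{proof}
Let $z$ solve $\lambda_0(z)=\lambda_1(1-z)=:q$, and let $\zeta=\int\varphi^0_zd\mu/\int\varphi^1_{1-z}d\mu$. The function $f=\varphi^0_z-\zeta\varphi^1_{1-z}$ has matching derivatives at $z$. It therefore solves $\Lc f=-qf$ on $(0,1)$, and it decreases from $1$ to $-\zeta$. Take
\[
p_0=\frac{f+\zeta}{1+\zeta},\qquad q_0=\frac q{1+\zeta},\qquad q_1=\frac{q\zeta}{1+\zeta}.
\]
By Lemma \ref{lem:eigen}(b), $z\to b_0/(b_0+b_1)$, $q\to b_0+b_1$ and $\zeta\to b_1/b_0$. Hence $q_i\to b_i$, whereas $\lambda_i(\bar m)\to b_i/\bar m$.

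With $\varphi=\varphi^0_{\bar m}$, we have $\varphi\Lc p_0-p_0\Lc\varphi\ge(\lambda_0(\bar m)-q_0)p_0\varphi\ge0$ on $(0,\bar m)$. The Wronskian vanishes at $0$, so $p_0/\varphi$ increases from $1$.
\end{proof}

\subsection{An exact coupling}\label{ss:exact}
The construction is an intertwining in the sense of \cite{RP,DF}. Such couplings were used for passage times of birth-and-death chains by Diaconis and Miclo \cite{DM} and by Swart \cite{S}. Here all levels and all times are treated together.

\subsubsection{The auxiliary spike process}
For $m\in(0,1]$, let $[m]=m$ if $m\le\bar m$, and $[m]=1$ otherwise. By Lemma \ref{lem:p}, there is a probability kernel $\Kc$ from $(0,1)$ to $\{0,1\}\times((0,\bar m]\cup\{1\})$ such that
\[
\Kc\big(x,\{i\}\times(0,m]\big)=\varphi^i_m(x)\quad(m\le\bar m),\qquad \Kc\big(x,\{i\}\times(0,1]\big)=p_i(x).
\]
Sample $Z_0=(\xi_0,M_0)$ from $\Kc(x_0,\cdot)$. Independently, let $\widetilde\Pi^0,\widetilde\Pi^1$ be independent time-homogeneous Poisson processes with three kinds of marks:
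\begin{itemize}
\item heights $m\in(0,\bar m]$, with intensity $-\lambda_i'(m)\,dm\,dt$;
\item the height $1$, at rate $\lambda_i(\bar m)-q_i$;
\item jump marks, at rate $q_i$.
\end{itemize}
For $m\le\bar m$, the marks above $m$, jump marks included, arrive at rate $\lambda_i(m)$. The chain $\xi$ leaves $i$ at the jump marks of $\widetilde\Pi^i$. Build a set $\widetilde\Gamma$ from these data in the same way as $\Gamma$.

\subsubsection{Slicing and gluing}
Let $\Delta>0$ be such that $H/\Delta$ is an integer, and let $t_k=k\Delta$. Put $P_k=1$ if $\xi$ jumps during the block $(t_k,t_{k+1}]$. Otherwise, let $P_k$ be the greatest height of $\widetilde\Pi^{\xi_{t_k}}$ in that block. Let $\Fc_k$ be the $\sigma$-field generated by $X$ on $[0,t_k]$.

\begin{proposition}\label{prop:exact}
One can construct, jointly with these objects, a process $X$ with the law of the solution of Eq.~\eqref{eq:sde}, and variables $M_k$, with the following properties. Given $\Fc_k$, the pair $Z_k=(\xi_{t_k},M_k)$ has law $\Kc(X_{t_k},\cdot)$. The Poisson points after $t_k$ are independent of $(\Fc_k,Z_0,\dots,Z_k)$. Almost surely,
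\begin{equation}\label{eq:conserve}
M_k\vee P_k=M_{k+1}\vee\Big[\max_{t_k\le t\le t_{k+1}}|X_t-\xi_{t_{k+1}}|\Big]\qquad\text{for all }k .
\end{equation}
\end{proposition}

\begin{proof}
Fix $x\in(0,1)$ and consider two experiments. In the first, sample $(\xi_0,M_0)$ from $\Kc(x,\cdot)$, run the Poisson processes for one block, and output $(\xi_\Delta,M_0\vee P_0)$. In the second, sample a diffusion path $Y$ on $[0,\Delta]$ from $x$, then $Z=(i,M)$ from $\Kc(Y_\Delta,\cdot)$, and output $(i,M\vee[\max|Y-i|])$.

The two outputs have the same law, which we call $\Kc'(x,\cdot)$. Indeed, by Lemma \ref{lem:p}, the functions $t\mapsto\E_xp_i(Y_t)$ solve the forward equation of $\xi$. So the first coordinates have the same law. For $m\le\bar m$, the two probabilities of $\{i\}\times(0,m]$ are the two sides of
\[
e^{-\lambda_i(m)\Delta}\varphi^i_m(x)=\E_x\big[\varphi^i_m(Y_\Delta);\ \max|Y-i|\le m\big].
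\]
This identity holds by optional stopping with ``$<m$'' in place of ``$\le m$'', and then as stated by continuity in $m$.

We proceed by induction. Given $\Fc_k$, the pair $Z_k'=(\xi_{t_{k+1}},M_k\vee P_k)$ has law $\Kc'(X_{t_k},\cdot)$. Using fresh randomness, sample $(Y,Z)$ as in the second experiment from $x=X_{t_k}$, conditionally on the output being $Z'_k$. Extend $X$ by $Y$, and put $Z_{k+1}=Z$. Then Eq.~\eqref{eq:conserve} holds. Given $\Fc_k$, the pair $(Y,Z)$ has the unconditioned law of the second experiment, which completes the induction.
\end{proof}

One can think of $M_k$ as the height that $X$ still has to reach. If $\xi=i$ throughout $[t_k,t_n]$, iterating Eq.~\eqref{eq:conserve} gives
\begin{equation}\label{eq:iterate}
M_k\vee P_k\vee\dots\vee P_{n-1}=M_n\vee\Big[\max_{[t_k,t_n]}|X-i|\Big].
\end{equation}

\subsection{Matching the graphs}\label{ss:match}
Call $t_k$ \emph{idle} if $M_k\le\eta$, and \emph{busy} otherwise. We say that a property holds \emph{typically} if the probability that it fails tends to $0$ when we take upper limits as $\Delta\to0$, then $\gamma\to\infty$, then $\bar m\to1$.

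By Lemma \ref{lem:eigen}(d) and Fatou's lemma, the total variation distance between the law of $Z_0$ and the law \eqref{eq:init} tends to $0$ in this sense. In particular, typically $M_0\le\bar m$. Also, typically no mark of height $1$ occurs before $H$.

Fix a non-empty set $S\subset\{0,1\}$ and a number $u>\max_{i\in S}u_i$. Define
\[
\chi(t)=\min\big(1,\sqrt\gamma\,t,\sqrt\gamma\,(H-t)\big),\qquad\psi(t)=t+u\omega\chi(t).
\]
For large $\gamma$, the map $\psi$ is an increasing bijection of $[0,H]$. Let $t^+$ be the first idle time in $[t,\infty)$. The next lemma is proved in Subsection \ref{ss:estimate}.

\begin{lemma}\label{lem:busy}
Typically, $H$ is idle, each block in $[0,H]$ contains at most one jump of $\xi$, and each block containing one starts at an idle time. Typically on $\{\xi([0,H])=S\}$, every $t\in[0,H]$ satisfies $t^+-t\le2u\omega$, and even $t^+-t\le u\omega$ if $\chi(t)<1$.
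\end{lemma}

\begin{proposition}\label{prop:close}
Typically on $\{\xi([0,H])=S\}$, the sets $\Gamma^\gamma$ and $\{(\psi(t),y):(t,y)\in\widetilde\Gamma\}$ are $(u\omega+\Delta,\eta)$-close.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:busy}, we have $|\psi(t)-t'|\le u\omega+\Delta$ whenever $t'\in[t-\Delta,t^+]$.

Consider the slice of $\widetilde\Gamma$ at $t\in(t_k,t_{k+1}]$, or at $t=0$ with $k=0$. Write $t^+=t_n$, so that $n>k$. Suppose first that $\xi=i$ on $[t_k,t_n]$. Then $|X_{t_n}-i|\le M_n\le\eta$. If the slice has height $m>\eta$, then Eq.~\eqref{eq:iterate} forces $\max_{[t_k,t_n]}|X-i|\ge m$. Suppose instead that $\xi$ jumps in $(t_k,t_n]$. The times $t_{k+1},\dots,t_{n-1}$ are busy, so the jump is unique and $t_k$ is idle. Then $X$ crosses $[\eta,1-\eta]$ during $[t_k,t_n]$. In both cases, every point of the slice is within $\eta$ of $X([t_k,t_n])$.

Conversely, let $t'\in[t_{n-1},t_n]\subset[0,H]$. Let $t_k$ be the last idle time with $k<n$, and take $k=0$ if there is none. We have $t'\in[t-\Delta,t^+]$ for every $t\in(t_k,t_n]$, and also for $t=0$ if there was no such idle time. If $\xi$ jumps in $(t_k,t_n]$, the slice at the jump contains $X_{t'}$. Otherwise, Eq.~\eqref{eq:iterate} gives $|X_{t'}-\xi_{t'}|\le M_k\vee P_k\vee\dots\vee P_{n-1}$. Here $M_k$ is either at most $\eta$ or the height of the initial spike. So $X_{t'}$ is within $\eta$ of one of these slices.
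\end{proof}

\begin{proof}[Proof of the first item of Theorem \ref{thm:sharp}]
Fix $\vartheta>0$. On $\{\xi([0,H])=S\}$, take $u=\max_Su_i+\vartheta/2$. We correct the bias of the heights only up to $m_\gamma$, by setting
\[
F_i(m)=h_i(m)\quad(\eta<m\le m_\gamma),\qquad F_i(m)=m-m_\gamma+h_i(m_\gamma)\quad(m_\gamma<m\le\bar m).
\]
By Lemma \ref{lem:eigen}(c), $|F_i(m)-m|\le(v_i+o(1))\omega$. Restrict $\widetilde\Pi^i$ to $[0,H]$ and discard the heights at most $\eta$. Apply $\psi$ to all times, and $F_i$ to the heights in $(\eta,\bar m]$. For fixed $S$ this is a deterministic map, so the image is a Poisson process. We compare it with the restriction of $\Pi^i$ to $[0,H]\times(h_i(\eta),\infty)$, where the points with $m\ge1$ are read as jump marks.

Two Poisson laws with finite intensities $n,n'$ have Hellinger affinity $\exp(-\frac12\int(\sqrt{dn}-\sqrt{dn'})^2)$. Their total variation distance is therefore at most $(\int(\sqrt{dn}-\sqrt{dn'})^2)^{1/2}$. By the triangle inequality, we may estimate this integral for times and for marks separately.
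\begin{itemize}
\item The map $\psi$ multiplies the intensity by $1+O(\omega\sqrt\gamma)$ on a time set of length $O(\gamma^{-1/2})$. The total rate is $\lambda_i(\eta)\le C/\eta$. The contribution is $O(\omega^2\sqrt\gamma/\eta)=o(1)$.
\item On $(h_i(\eta),h_i(m_\gamma)]$, the density of heights is exactly $b_i/y^2$.
\item On $(h_i(m_\gamma),F_i(\bar m)]$, it is $(1+O(\omega/y))\,b_i/y^2$ by Lemma \ref{lem:eigen}(b). The contribution is $O(\omega^2/m_\gamma^3)=O(1/\log\gamma)$.
\item In both processes, the rate of the remaining heights tends to $b_i(1/\bar m-1)$, which vanishes as $\bar m\to1$. The jump rates satisfy $q_i\to b_i$.
\end{itemize}
The initial states are also close in total variation. The transformation does not change the set of visited states, so we can restrict these bounds to $\{\xi([0,H])=S\}$ and sum over the three sets $S$.

By maximal coupling, we can thus arrange that the transformed data typically coincide with $(\xb_0,M)$ and the restricted $\Pi^0,\Pi^1$. Then $\xb$ and $\xi$ visit the same states. Complete $\Pi^0$ and $\Pi^1$ independently. The spikes that we discarded or added have height $O(\eta)=o(\omega)$. By Proposition \ref{prop:close}, $\Gamma^\gamma$ and $\Gamma$ are typically $((\ub+\vartheta)\omega,(\vb+\vartheta)\omega)$-close. A diagonal choice of $\vartheta$, $\bar m$ and $\Delta$ as functions of $\gamma$ concludes.
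\end{proof}

\subsection{The two obstructions}\label{ss:lower}
We prove the second item of Theorem \ref{thm:sharp}. Up to a null set, the event that $\xb$ visits $0$ in $[0,H]$ is a countable union of events $A=\{\xb=0\text{ on }U\}$, where $U\subset(0,H)$ is a compact interval of positive length. By symmetry, it suffices to fix such an $A$, together with $u<u_0$ and $v<v_0$, and to rule out each kind of closeness on $A$.

\subsubsection{Time}
Let $u<u'<u_0$ and $x=\omega\log\gamma$, and let $x'=xe^\ell$ with $\ell$ a large constant. On $(x,x')$ we have $e^B\sim1$ and $a(y)\sim\gamma\kappa_0^2y^2/2$. The test function $\sqrt y\,\sin(\pi\log(y/x)/\ell)$ gives
\[
\Lambda\le\gamma\kappa_0^2\Big(\frac18+\frac{\pi^2}{2\ell^2}+o(1)\Big).
\]
For $t=2u'\omega$ and $\ell$ large, we get $e^{-\Lambda t}\ge\gamma^{-1+c}$, so Lemma \ref{lem:trap} applies.

If $A$ occurs and the graphs are $(u\omega,K\omega)$-close, then $X$ goes below $K\omega<x$ by time $\max U+o(1)$. In particular it has visited the point $z$ of that lemma. Outside an event of vanishing probability, it then stays in $(x,x')$ for a time $2u'\omega$ before $H$. By Eq.~\eqref{eq:obstruction}, this contradicts closeness.

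\subsubsection{Space}
Given any coupling, add to it the objects of Subsection \ref{ss:exact} according to their conditional law given $X$. Add $\Pi^0$ according to its conditional law given $(\xb,\X)$. Let $v<v'<v_0$. By Proposition \ref{prop:close}, there is a constant $K'$ such that, typically, if $\Gamma^\gamma$ and $\Gamma$ are $(K\omega,v\omega)$-close, then $\widetilde\Gamma$ and $\Gamma$ are $(K'\omega,v'\omega)$-close.

Let $m=\gamma^{-2/3}$, and fix $\ell$ with $\ell(v_0-v')>2K'$. Take $n\asymp1/m$ disjoint windows of length $\ell m$ in $U$. Let $\mathcal N$ count the windows in which $\Pi^0$ has no point above $m-v'\omega$. Let $\widetilde{\mathcal N}$ count the windows in which, after removing a length $K'\omega$ at each end, $\widetilde\Pi^0$ has no mark above $m$, jump marks included.

On $A$, closeness of $\widetilde\Gamma$ and $\Gamma$ forces $\mathcal N\le\widetilde{\mathcal N}$. Indeed, over a window counted by $\mathcal N$, the set $\Gamma$ lies below $m-v'\omega$. So $\widetilde\Gamma$ lies below $m$ over the shortened window, and in particular $\xi=0$ there.

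The two variables are binomial, with success probabilities
\[
\exp\Big(-\frac{b_0\ell m}{m-v'\omega}\Big)\qquad\text{and}\qquad\exp\Big(-\frac{b_0(\ell m-2K'\omega)}{h_0(m)}\Big).
\]
By Lemma \ref{lem:eigen}(c) and the choice of $\ell$, the first exceeds the second by at least $c\,\omega/m$. Hence
\[
\E\mathcal N-\E\widetilde{\mathcal N}\ge c\,\omega/m^2=c\,\gamma^{1/3}\log\gamma,
\]
while both standard deviations are $O(\gamma^{1/3})$. By Chebyshev's inequality, $\P(\mathcal N\le\widetilde{\mathcal N})\to0$ whatever their joint law. \qed

\subsection{An estimate}\label{ss:estimate}
It remains to prove Lemma \ref{lem:busy}. With $i$ the end nearest to $x$, put
\[
f(x)=\sqrt{x(1-x)},\qquad Q=\frac{\gamma\sigma^2}{8f^4},\qquad V(x)=\frac{2b_i}3\Big(\frac1{\rho(x)}-\frac{10}\eta\Big)_+ .
\]
We have $af''=-Qf$ and $bf'/f\le b_i/(2\rho)+C$. Therefore
\begin{equation}\label{eq:super}
\Lc f\le(-Q+V+C/\eta)\,f .
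\end{equation}

{\bf Step 1: one-time bounds.} The function $f_\gamma=\sqrt{(x+1/\gamma)(1-x+1/\gamma)}$ dominates $f$. Treating $\rho\ge1/\gamma$ and $\rho<1/\gamma$ separately, we see that $\Lc f_\gamma\le-c\gamma f_\gamma+C\sqrt\gamma$. Moreover, $1-\varphi^0_\eta-\varphi^1_\eta\le\min(1,C\rho/\eta)$ by Eq.~\eqref{eq:Psi} and Lemma \ref{lem:eigen}. As $\eta\ge1/\gamma$, we obtain
\begin{equation}\label{eq:onetime}
\E f(X_t)\le C\big(e^{-c\gamma t}+\gamma^{-1/2}\big),\qquad
\P(t_k\text{ busy}\mid\Fc_k)\le\frac{Cf(X_{t_k})}{\sqrt\eta}\le C\sqrt\gamma\,f(X_{t_k}).
\end{equation}
Since $\gamma\eta\to\infty$, the time $H$ is typically idle. For $\Delta\le1/\gamma$, the mean number of blocks in $[0,H]$ which start at a busy time and contain a jump is at most $C\Delta\sum_{t_k<H}\P(t_k\text{ busy})\le C(\gamma\eta)^{-1/2}$. The probability that some block contains two jumps is $O(\Delta)$. This proves the first sentence of the lemma.

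\medskip
{\bf Step 2: one block.} Consider the first experiment in the proof of Proposition \ref{prop:exact}, with output $Z'$. We claim that, for $\gamma$ large and fixed, $x$ in a compact subset of $(0,1)$ and $\Delta$ small enough,
\begin{equation}\label{eq:minor}
\P(M_0\le\eta,\ Z'\in\cdot\,)\ge\Delta V(x)\,\Kc'(x,\cdot).
\end{equation}
We may assume $x<\eta/10$. Then Eq.~\eqref{eq:Psi} and Lemma \ref{lem:eigen} give
\[
\frac{\varphi^0_\eta(x)}{G1(x)}\ge\frac{4b_0}{5x}\ge\frac65V(x).
\]
An output $(0,m)$ with $m\le\eta$ forces $M_0\le\eta$. The outputs $(1,m)$ with $m\le\bar m$ have probability zero. In the three remaining cases, we compare the left side of Eq.~\eqref{eq:minor} with $\Kc'(x,\cdot)$.
\begin{itemize}
\item Output $(0,m)$ with $\eta<m\le\bar m$. In the variable $\lambda=\lambda_0(m)$, the two densities are $\Delta\varphi^0_\eta(x)e^{-\lambda\Delta}$ and $(\Psi+\Delta\Phi)(x,\lambda)\,e^{-\lambda\Delta}$. By Eq.~\eqref{eq:Psi}, their ratio is at least $\Delta\varphi^0_\eta/(G1+\Delta)$.
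\item Output $(1,1)$. The two masses are $\Delta q_0\varphi^0_\eta(x)+O(\Delta^2)$ and $p_1(x)+O(\Delta)$. Here $p_1=G(q_0p_0-q_1p_1)\le q_0G1$.
\item Output $(0,1)$. With $d=\lambda_0(\bar m)-q_0\ge c$, the two masses are $\Delta d\,\varphi^0_\eta(x)+O(\Delta^2)$ and $(p_0-\varphi^0_{\bar m})(x)+O(\Delta)$. Here
\[
p_0-\varphi^0_{\bar m}=G\big(\lambda_0(\bar m)\varphi^0_{\bar m}-q_0p_0+q_1p_1\big)\le(d+C\eta)\,G1 .
\]
\end{itemize}
In each case the ratio exceeds $\Delta V(x)$, which proves Eq.~\eqref{eq:minor}.

\medskip
{\bf Step 3: many blocks.} Let $\alpha=\Delta V$ on a compact set where Eq.~\eqref{eq:minor} holds, and $\alpha=0$ elsewhere. These compact sets can be chosen to exhaust $(0,1)$ as $\Delta\to0$. For $n\ge k$,
\begin{equation}\label{eq:dom}
\P\big(t_k,\dots,t_{n-1}\text{ busy},\ Z_n\in\cdot\mid\Fc_n\big)\le\prod_{j=k}^{n-1}\big(1-\alpha(X_{t_j})\big)\ \Kc(X_{t_n},\cdot).
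\end{equation}
This follows by induction on $n$. By Eq.~\eqref{eq:minor}, one block of Poisson points sends the busy part of $\Kc(x,\cdot)$ to a measure dominated by $(1-\alpha(x))\Kc'(x,\cdot)$. The conditional sampling of $(Y,Z)$ depends only on $x$ and the output, and it sends $\Kc'(x,\cdot)$ to $\P_x(dY)\,\Kc(Y_\Delta,dZ)$.

For $t,\tau,y\ge0$, let $E(t,\tau,y)$ be the event that $[t,t+\tau]$ contains no idle time and that $\int_t^{t+\tau}Q(X)\ge y$. Apply Eq.~\eqref{eq:dom} to the grid points of this interval, and Eq.~\eqref{eq:onetime} to the last one. As $Q$ is bounded, stopping its integral at that last point changes it by $O(\gamma\Delta)$. The law of $X$ does not depend on $\Delta$, and the products converge to $\exp(-\int_t^{t+\tau}V(X))$. Hence
\begin{align}
\limsup_{\Delta\to0}\P\big(E(t,\tau,y)\big)
&\le C\sqrt\gamma\ \E\Big[f(X_{t+\tau})\,e^{-\int_t^{t+\tau}V(X)};\ \int_t^{t+\tau}Q(X)\ge y\Big]\notag\\
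&\le C\sqrt\gamma\ e^{-y+C\tau/\eta}\ \E f(X_t).\label{eq:FK}
\end{align}
The last step uses the supermartingale given by Eq.~\eqref{eq:super}.

\medskip
{\bf Step 4: conclusion.} Let $\kappa=\min_{i\in S}\kappa_i$, so that $u\kappa^2>4$. Recall that $Q/\gamma\to\kappa_i^2/8$ at $i$. If $\xi=i$ throughout $[0,H]$, then typically $|X-i|\le\bar m$ on $[0,H]$, by Eq.~\eqref{eq:iterate}. By Eq.~\eqref{eq:occ}, on $\{\xi([0,H])=S\}$ the process therefore typically spends a total time at most $\eta=o(\omega)$ outside any fixed neighborhood of $S$.

For $j=1,2$, put $\tau_j=ju\omega-1/\gamma$ and $y_j=\frac j2(1+c)\log\gamma$. If $c>0$ is small enough, then typically on that event, $\int Q(X)\ge y_j$ over every subinterval of $[0,H]$ of length $\tau_j$.

Let $U_2=[0,H]$, and let $U_1$ be the set of times in $[0,H]$ within $2\gamma^{-1/2}$ of $\{0,H\}$. By Eq.~\eqref{eq:onetime}, $\int_{U_j}\E f(X_t)\,dt$ is $O(\gamma^{-1})$ for $j=1$ and $O(\gamma^{-1/2})$ for $j=2$. Since $\tau_j/\eta=o(\log\gamma)$, Eq.~\eqref{eq:FK} gives
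\[
\limsup_{\Delta\to0}\ \E\Leb\{t\in U_j:E(t,\tau_j,y_j)\text{ occurs}\}\le\gamma^{-1-c/2+o(1)},\qquad j=1,2 .
\]

Now suppose that the typical properties above hold, and that $t^+-t>ju\omega$ for some $t\in[0,H]$, with $\chi(t)<1$ if $j=1$. Since $H$ is idle, $t+ju\omega<H$. The set in the last display then contains $[t,t+1/\gamma]$. By Markov's inequality, this has probability at most $\gamma^{-c/2+o(1)}$ in the limit $\Delta\to0$. This proves Lemma \ref{lem:busy}, and with it Theorem \ref{thm:sharp}. \qed

\end{document}
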